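\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deft}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\newtheorem{conj}{Conjecture}
\let\noi=\noindent
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\m{\mathfrak{m}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sper}{Sper}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\ord}{ord}

\title{ON THE FAILURE TO ALL ORDERS OF THE PIERCE--BIRKHOFF AND CONNECTEDNESS CONJECTURES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Pierce--Birkhoff conjecture was recently disproved by Lai, Lim and Ren, and with it the \textbf{Connectedness conjecture} of Lucas, Madden, Schaub and Spivakovsky. We show that neither can be repaired by passing to a fixed power, and that the sets which were expected to be connected have arbitrary topology. For every compact polyhedron $\Delta$ and every $N$, we construct a set homotopy equivalent to $\Delta$, defined by inequalities of degree at most two in $O(N\log N)$ variables. It carries a family of points of the real spectrum, parametrized by $\Delta$, all of whose separating ideals lie in the $N$-th power of the maximal ideal. Consequently there are piecewise quadratic functions on $\R^n$ none of whose first $cn/\log n$ powers is a supremum of infima of polynomials. We also obtain a lower bound $cn/\log n$ for the degree needed to describe the connected components of a set defined by quadrics, and show that the \textbf{Separation conjecture} fails to all orders for sextics. The case of three variables is not settled here.
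\end{abstract}

\section{Introduction}

Throughout, $B=\R[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$. For $h\in B\setminus\{0\}$, $\ord h$ is the largest $d$ such that $h\in\m^d$. Our reference for semi-algebraic sets and for the real spectrum $\sper B$ is \cite{BCR}.

\begin{deft}
A function $f:\R^n\to\R$ is \textbf{piecewise polynomial} if it agrees with a polynomial on each member of some finite closed semi-algebraic covering of $\R^n$. It is \textbf{piecewise quadratic} if these polynomials can be taken of degree at most $2$. It is \textbf{sup-inf definable} if $f=\sup_a\inf_b h_{ab}$ for finitely many $h_{ab}\in B$.
\end{deft}

The following problem goes back to \cite{BP} and \cite{HI}.

\begin{conj}\textnormal{\textbf{(Pierce--Birkhoff)}}\label{PB}
Every piecewise polynomial function is sup-inf definable.
\end{conj}

Mah\'e \cite{Mah} proved it for $n\le2$. Madden \cite{Mad} turned it into a question about pairs of points of the real spectrum, by means of the next notion.

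\begin{deft}
The \textbf{separating ideal} $\langle\alpha,\beta\rangle$ of $\alpha,\beta\in\sper B$ is the ideal generated by $\{h\in B\mid h(\alpha)\ge0,\ h(\beta)\le0\}$.
\end{deft}

Lucas, Madden, Schaub and Spivakovsky \cite{LMSS} showed that Conjecture \ref{PB} would follow from

\begin{conj}\textnormal{\textbf{(Connectedness)}}\label{conn}
If $g_1,\dots,g_s\in B$ lie outside $\langle\alpha,\beta\rangle$, then $\alpha$ and $\beta$ are in the same connected component of $\{g_1\cdots g_s\ne0\}$.
\end{conj}

They proved it when one of the points is monomial. Lucas, Schaub and Spivakovsky \cite{LSS} proved it when $\langle\alpha,\beta\rangle$ has height at most $2$, and for pairs of complexity $1$ in dimension $3$. The case $s=1$ is known as the \textbf{Separation conjecture} \cite{LSS2}. Lai and Lim \cite{LL} proved Conjecture \ref{PB} for polyhedral coverings. In 2026, Lai, Lim and Ren \cite{LLR} disproved it in general, by a piecewise quadratic function on $\R^{30}$. They also report counterexamples in dimensions down to $5$.

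This leaves the question of how far the conjectures are from the truth. By analogy with the Nullstellensatz, one may hope to lose only a small power. One would then ask that $f^j$ be sup-inf definable, or that $\alpha$ and $\beta$ be connected whenever no product of $j$ of the $g_i$ lies in $\langle\alpha,\beta\rangle$. The argument of \cite{LLR} concerns polynomials of degree two, and the two regions in its example are told apart by a determinant of degree five. Our main result shows that the loss is almost linear in $n$, already for quadrics, and that no restriction on the topology survives.

\begin{thm}\label{th:main}
Let $\Delta$ be a non-empty compact polyhedron. There is a constant $C$ such that, for all $N\ge3$ and all $n\ge CN\log N$, there exist forms $g_1,\dots,g_s\in B$ of degree at most $2$ and points $\alpha_p\in\sper B$, $p\in\Delta$, at which all the $g_i$ are positive, with the following properties.

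(1) The set $U=\{g_1>0,\dots,g_s>0\}\subset\R^n$ has the homotopy type of $\Delta$. More precisely, there are an embedding of $\Delta$ in an open semi-algebraic set $W$ and a rational map $\rho:U\to W$, both of them homotopy equivalences, such that $\rho(\alpha_p)$ is infinitely close to $p$ for every $p\in\Delta$.

(2) $\langle\alpha_p,\alpha_q\rangle\subset\m^N$ for all $p,q\in\Delta$.
\end{thm}

The degree cannot be lowered, since linear inequalities define a convex set. When $\Delta$ consists of two points, we obtain the following.

\begin{cor}\label{cor:main}
There is a constant $c>0$ such that the following hold for all large $n$.

(a) There is a piecewise quadratic function $f$ on $\R^n$ such that $hf^j$ is not sup-inf definable for any $j\ge1$ and $h\in B\setminus\{0\}$ with $2j+\ord h\le cn/\log n$.

(b) There is a subset of $\R^n$, defined by strict inequalities of degree at most $2$, which has two connected components, neither of which is a finite Boolean combination of sign conditions on polynomials of degree at most $cn/\log n$.
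\end{cor}

For comparison with (b), the descriptions of connected components computed in \cite{BPR} have degree $d^{O(n^3)}$ when the input has degree $d$. A single inequality is enough to produce the same phenomenon.

\begin{thm}\label{th:one}
There is a constant $C$ such that, for all $N\ge7$ and all $n\ge CN\log N$, there exist a form $g\in B$ of degree $6$ and points $\alpha,\beta\in\sper B$, lying in different connected components of $\{g>0\}$, with $\langle\alpha,\beta\rangle\subset\m^N$.
\end{thm}

These results need many variables. They do not decide the case $n=3$ studied in \cite{LSS}, and we prove no matching upper bounds.

Three ingredients of the proof are already present in \cite{LLR}: the use of different infinitesimal perturbations of one generic point, the passage to a cone, and the shape of the function $f$. The others are adapted from computer science. We arrange that $p$ is determined by all the coordinates of a point together, but is invisible in any small set of them. This is an ordered-field analogue of a private circuit in the sense of Ishai, Sahai and Wagner \cite{ISW}. As in Shamir's scheme \cite{Sh}, a hidden number is the value of a polynomial at a point. We multiply hidden numbers by the fast Fourier transform, following Goudarzi, Joux and Rivain \cite{GJR}, whose random evaluation point becomes here a transcendental number. Long sums are split into divergence equations on an expander graph, as in the Tseitin formulas studied by Urquhart \cite{Ur}.

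Here is the plan of the paper.

In \S\ref{sec:curv} we define two kinds of uniformity for families of curvettes, one for polynomials in few variables and one for polynomials of low degree, and relate them to separating ideals.

In \S\ref{sec:prog} we replace polynomial inequalities by quadratic ones without changing the homotopy type.

\S\ref{sec:hide} contains the main construction.

In \S\ref{sec:proof} we prove Theorem \ref{th:main} and Corollary \ref{cor:main}, and in \S\ref{sec:one} we prove Theorem \ref{th:one}.

\section{Curvettes and their initial terms}\label{sec:curv}

Let $\cO=\R[t_1,t_2,\dots]$. Given distinct monomials $t^\kappa$ and $t^{\kappa'}$, say that the first \textbf{dominates} the second if $\kappa_j<\kappa'_j$ for the largest $j$ such that $\kappa_j\ne\kappa'_j$. For $c\in\cO\setminus\{0\}$, let $\init c$ be the term of $c$ whose monomial dominates the others, and put $\init0=0$. The map $\init$ is multiplicative. Declare $c>0$ if the coefficient of $\init c$ is positive. Then $\cO$ is an ordered domain, in which $t_j$ is positive and smaller than every positive element of $\R[t_1,\dots,t_{j-1}]$.

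By a \textbf{curvette} we mean an element $a\in\cO^n$. It defines a point of $\sper B$. If $U\subset\R^n$ is semi-algebraic, we write $a\in U$ when $a$ satisfies the formula defining $U$. In that case $a$ belongs to exactly one connected component of $U$.

We shall work with families $(a_p)_{p\in\Delta}$ of curvettes, each family involving finitely many $t_j$ altogether. A variable $t_j$ is \textbf{new} if its index exceeds all those used so far.

\begin{rek}\label{rek:new}
Let $y=(y_1,\dots,y_r)$ be new variables and $c=\sum_\kappa c_\kappa y^\kappa$, where the $c_\kappa$ involve only the old ones. Then $\init c=(\init c_\kappa)y^\kappa$, where $y^\kappa$ is dominant among the monomials with $c_\kappa\ne0$. In particular, $\init c$ is determined by the terms $\init c_\kappa$.
\end{rek}

\begin{deft}
A polynomial $h$ is \textbf{uniform} on the family $(a_p)$ if $\init h(a_p)$ does not depend on $p$. The family is \textbf{$D$-uniform} if all polynomials of degree at most $D$ are uniform on it. It is \textbf{locally $D$-uniform} if all polynomials involving at most $D$ of the variables, of any degree, are uniform on it.
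\end{deft}

By Remark \ref{rek:new}, both properties are preserved when a new variable is appended to all the $a_p$ as an extra coordinate. Giving each coordinate its own denominator converts the second property into the first.

\begin{lem}\label{lem:den}
Let $(z_p)$ be a locally $D$-uniform family in $\cO^M$ and let $y_1,\dots,y_M$ be new variables. Then the family $a_p=(y_1z_{p,1},\dots,y_Mz_{p,M},y_1,\dots,y_M)$ is $D$-uniform.
\end{lem}

\noi Proof: If $\deg h\le D$, then
$$
h(y_1z_1,\dots,y_Mz_M,y_1,\dots,y_M)=\sum_{|\kappa|\le D}h_\kappa(z)y^\kappa,
$$
where $h_\kappa$ involves only those $z_i$ for which $\kappa_i>0$. There are at most $D$ of them, so each $h_\kappa$ is uniform on $(z_p)$. Apply Remark \ref{rek:new}. $\Box$

\begin{lem}\label{lem:cone}
Let $(a_p)$ be an $N$-uniform family in $\cO^{n-1}$. Take new variables $e=(e_1,\dots,e_{n-1})$ and then one more new variable $t$. Let $\alpha_p\in\sper B$ be given by the curvette $(t(a_p+e),t)$.

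(a) We have $\langle\alpha_p,\alpha_q\rangle\subset\m^N$ for all $p,q$.

(b) If $g$ is a polynomial with $g(a_p)>0$, then $g(a_p+e)>0$. If $\varphi$ is a rational function whose denominator does not vanish at $a_p$, then $\varphi(a_p+e)-\varphi(a_p)$ is infinitesimal.
\end{lem}

\noi Proof: For a polynomial $g$ we have
$$
g(a_p+e)=\sum_\kappa\frac1{\kappa!}(\partial^\kappa g)(a_p)\,e^\kappa.
$$
Since the $e_i$ are infinitesimal over the field generated by the old variables, this gives (b). It also shows that $g(a_p+e)\ne0$ if $g\ne0$ and, by Remark \ref{rek:new}, that $\init g(a_p+e)$ is independent of $p$ if $\deg g\le N$.

Now let $h\in B$ have order $d<N$, and let $H$ be its homogeneous part of degree $d$. Then $\init h(\alpha_p)=t^d\init H(a_p+e,1)$, which is non-zero and independent of $p$. So $h$ has the same strict sign at $\alpha_p$ and $\alpha_q$. Hence every generator of $\langle\alpha_p,\alpha_q\rangle$ lies in $\m^N$. $\Box$

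\section{Reduction to quadratic inequalities}\label{sec:prog}

\begin{deft}
A \textbf{program} of length $L$ in the variables $x=(x_1,\dots,x_M)$ is a sequence of polynomials $G=(G_1,\dots,G_L)$, together with a subset $J\subset\{1,\dots,L\}$, such that $G_i=x_i$ for $i\le M$ and
$$
G_i=q_i(G_{i'},G_{i''})\qquad(M<i\le L),
$$
where $i',i''<i$ and $q_i$ is a real polynomial of degree at most $2$. The program \textbf{defines} the set $\{x\in\R^M\mid G_j(x)>0\text{ for all }j\in J\}$.
\end{deft}

\begin{lem}\label{lem:prog}
Let $U\subset\R^M$ be a bounded set defined by a program $G$ of length $L$. There is a bounded set $U'\subset\R^{L+1}$ with the following properties.

(a) $U'$ is defined by at most $3L+2$ strict inequalities, each of degree at most $2$ and involving at most $4$ variables.

(b) Projection to the first $M$ coordinates is a homotopy equivalence $U'\to U$.

(c) If $a\in U$ is a curvette and $t$ is a new variable, then $(G(a),t)\in U'$.
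\end{lem}

\noi Proof: Let $x_1,\dots,x_L,\zeta$ be the coordinates of $\R^{L+1}$. Keep the notation $x=(x_1,\dots,x_M)$ and put $e_i=x_i-q_i(x_{i'},x_{i''})$ for $i>M$. This is a triangular change of variables, so $(x,e,\zeta)$ is a system of coordinates. In it, $x_j=\widetilde G_j(x,e)$ is a polynomial with $\widetilde G_j(x,0)=G_j(x)$.

Use the maximum norm, and choose $R$ such that $\|x\|<R$ on $U$. Let $K>0$ be a common Lipschitz constant for the $\widetilde G_j$ on $\{\|x\|\le R,\ \|e\|\le1\}$. Define $U'$ by
$$
|x_i|<R\ \ (i\le M),\qquad|e_i|<\zeta\ \ (i>M),\qquad0<\zeta<1,\qquad x_j>2K\zeta\ \ (j\in J).
$$
This set is bounded, and (a) and (c) are clear.

For $(x,e,\zeta)\in U'$ and $0\le s\le1$, consider the point $(x,se,\frac{1+s}2\zeta)$. We have $|se_i|<\frac{1+s}2\zeta$ and, for $j\in J$,
$$
\widetilde G_j(x,se)\ge\widetilde G_j(x,e)-K(1-s)\zeta>2K\cdot\frac{1+s}2\,\zeta.
$$
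So this point lies in $U'$. Taking $s=0$ shows that $x\in U$. This homotopy deforms $U'$ into $U'\cap\{e=0\}$ and preserves that subset, whose inclusion in $U'$ is therefore a homotopy equivalence. Finally,
$$
U'\cap\{e=0\}=\Big\{(x,0,\zeta)\ \Big|\ x\in U,\ 0<\zeta<\min\big(1,\ \min_{j\in J}G_j(x)/2K\big)\Big\}
$$
is homeomorphic over $U$ to $U\times(0,1)$. This proves (b). $\Box$

\section{A locally uniform family}\label{sec:hide}

Fix $\Delta$. From now on, the constants implicit in $O(\cdot)$ depend only on $\Delta$.

\subsection{Equations for the polyhedron}

After a barycentric subdivision, $\Delta$ is a simplicial complex in which a set of vertices spans a simplex as soon as any two of them are adjacent. Number the vertices $1,\dots,m$. Let $Q_1,\dots,Q_l$ be the quadratic forms
$$
X_0(X_1+\dots+X_m-X_0)\qquad\text{and}\qquad X_iX_j\quad(i\ne j\text{ non-adjacent vertices}).
$$
We may identify $\Delta$ with the set of $p\in\R^m$ such that all $p_i\ge0$ and all $Q_\lambda(1,p)=0$. Put $\theta=\frac1{4m}$, $\delta=\theta^2$ and
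$$
W=\{p\in\R^m\mid|Q_\lambda(1,p)|<\delta\text{ for }1\le\lambda\le l\}.
$$

\begin{lem}\label{lem:W}
The inclusion $\Delta\subset W$ is a homotopy equivalence.
\end{lem}

\noi Proof: For $p\in W$, put $\sigma=\sum_i\max(p_i-\theta,0)$. Then $\sigma\ge1-\delta-m\theta\ge\frac12$. Put $\pi_i=\max(p_i-\theta,0)/\sigma$, so that $0\le\pi_i\le2|p_i|$ and $\sum\pi_i=1$.

If $i\ne j$ are non-adjacent, $p_i$ and $p_j$ cannot both exceed $\theta$, so one of $\pi_i,\pi_j$ vanishes. Thus $\pi\in\Delta$. Moreover, for $0\le s\le1$ the point $p^s=(1-s)p+s\pi$ satisfies
$$
|p^s_ip^s_j|\le(1+s)(1-s)|p_ip_j|<\delta,\qquad\Big|\sum p_i^s-1\Big|<\delta.
$$
Hence $p^s\in W$. If $p\in\Delta$ then $p^s\in\Delta$. So $p\mapsto\pi$ is a homotopy inverse of the inclusion. $\Box$

\subsection{The set $U_0$}

Let $k\ge2$ be a power of $2$, and let $\cP$ be the space of polynomials of degree $<k$ in $\R[T]$. Fix a transcendental real number $\tau$.

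\begin{lem}\label{lem:fft}
There is a list of $O(k\log k)$ linear forms $\ell_a$ on $\cP$, with real algebraic coefficients, having the following properties.

(a) The first $k$ forms are the coefficients, and each later one is a linear combination of two earlier ones.

(b) The bilinear form $(u,u')\mapsto u(\tau)u'(\tau)$ is a real linear combination of $8k$ products $\ell_a(u)\ell_{a'}(u')$.
\end{lem}

\noi Proof: This is the fast Fourier transform \cite{CT}. Writing $u(T)=u_+(T^2)+Tu_-(T^2)$ reduces the evaluation of $u$ at the $2k$-th roots of unity to two problems of half the size and $O(k)$ operations $(z,z')\mapsto z+\omega z'$, where $\omega$ is a root of unity. On real and imaginary parts, each operation amounts to a bounded number of two-term linear combinations with real algebraic coefficients. We obtain a list of length $O(k\log k)$ which satisfies (a) and contains $\mathrm{Re}\,u(\omega)$ and $\mathrm{Im}\,u(\omega)$ for every $\omega$ with $\omega^{2k}=1$.

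Since $\deg uu'<2k$, Lagrange interpolation gives constants $\gamma_\omega\in\C$ with $u(\tau)u'(\tau)=\sum_\omega\gamma_\omega u(\omega)u'(\omega)$. Taking real parts gives (b). $\Box$
\medskip

Our first unknowns are a number $\eps$ and polynomials $u_1,\dots,u_m\in\cP$. Let $u_0$ be the constant polynomial $\eps$. Each $Q_\lambda$ has at most $m+1$ monomials. Therefore, if $V$ is a set with $8(m+1)k$ elements, we can write
\begin{equation}\label{eq:sum}
Q_\lambda\big(u_0(\tau),\dots,u_m(\tau)\big)=\sum_{v\in V}\mu_{\lambda v},
\end{equation}
where each $\mu_{\lambda v}$ is a real multiple, possibly zero, of one product $\ell_a(u_i)\ell_{a'}(u_j)$. Put $\mu_\lambda=(\mu_{\lambda v})_{v\in V}$.

We use the existence of expanders \cite{Bol} in the following form. There is an absolute constant $\eta>0$ such that every set $V$ of even cardinality at least $4$ carries a $3$-regular graph in which each subset $V'$ with $|V'|\le|V|/2$ is joined to its complement by at least $\eta|V'|$ edges.

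Fix such a graph $(V,E)$, orient its edges, and let $\partial:\R^E\to\R^V$ be the boundary map. For a connected graph, the image of $\partial$ consists of the vectors whose coordinates sum to zero. Fix a linear map $S:\R^V\to\R^E$ such that
\begin{equation}\label{eq:S}
(\partial S\mu)_v=\mu_v-\frac1{|V|}\sum_{w\in V}\mu_w\qquad(\mu\in\R^V,\ v\in V).
\end{equation}
Choose $R$ such that $\|S\mu_\lambda\|<R$ for all $\lambda$ whenever $|\eps|\le1$ and all $\|u_i\|\le1$. Here $\|u_i\|$ is the largest absolute value of a coefficient.

Our remaining unknowns are vectors $r_1,\dots,r_l\in\R^E$. Let $U_0$ be the bounded set of all $(\eps,u,r)$ such that, for all $i,\lambda,v$,
\begin{equation}\label{eq:U0}
0<\eps<1,\qquad\|u_i\|<1,\qquad\|r_\lambda\|<R,\qquad\big|\mu_{\lambda v}-(\partial r_\lambda)_v\big|<\frac{\delta\eps^2}{|V|}.
\end{equation}

\begin{lem}\label{lem:U0}
The formula $\rho_0(\eps,u,r)=\big(u_1(\tau)/\eps,\dots,u_m(\tau)/\eps\big)$ defines a homotopy equivalence $U_0\to W$.
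\end{lem}

\noi Proof: Sum the last inequalities of (\ref{eq:U0}) over $v$. By (\ref{eq:sum}) we get $|Q_\lambda(1,\rho_0)|<\delta$, so $\rho_0$ takes its values in $W$. It factors as $U_0\to Y\to W$, where $Y$ is the set of pairs $(\eps,u)$ with $0<\eps<1$, all $\|u_i\|<1$ and $\rho_0\in W$.

Both maps have convex fibres. By (\ref{eq:sum}) and (\ref{eq:S}), the first has the continuous section $r_\lambda=S\mu_\lambda$. The second has the continuous section $\eps=1/(2+\|p\|)$, $u_i=\eps p_i$. The straight-line homotopy in the fibres shows that each of them is a homotopy equivalence. $\Box$

\subsection{The curvettes}

Fix a basis of $\ker\partial$. For $p\in\Delta$, define a polynomial map $Z_p(b,\eps)=(\eps,u,r)$ by
\begin{equation}\label{eq:Z}
u_i=(T-\tau)w_i+\eps p_i,\qquad r_\lambda=S\mu_\lambda+c_\lambda.
\end{equation}
Here $w_1,\dots,w_m$ are polynomials of degree $<k-1$, the vectors $c_1,\dots,c_l$ lie in $\ker\partial$, and $b$ is the list of all the coefficients of the $w_i$ and all the coordinates of the $c_\lambda$. We have $u_i(\tau)=\eps p_i$, so the sum (\ref{eq:sum}) equals $\eps^2Q_\lambda(1,p)=0$. By (\ref{eq:S}), $\partial r_\lambda=\mu_\lambda$.

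Take for the entries of $b$ the first variables of $\cO$, and for $\eps$ the next one. Then $Z_p=Z_p(b,\eps)$ is a curvette with infinitesimal coordinates, and
$$
Z_p\in U_0,\qquad\rho_0(Z_p)=p.
$$
Let us call $\eps$, the numbers $\ell_a(u_i)$ and the coordinates $r_{\lambda e}$, $e\in E$, the \textbf{basic functions} of $(\eps,u,r)$. Put $c_0=(2+4l/\eta)^{-1}$.

\begin{prop}\label{prop:local}
Every polynomial in at most $c_0k$ of the basic functions is uniform on the family $(Z_p)_{p\in\Delta}$.
\end{prop}

\noi Proof: Let $\Phi$ be such a polynomial, and put $D=c_0k$. Let $A$ be the set of indices $a$, and $F$ the set of edges $e$, which occur in $\Phi$. Then $|A|\le D$ and $|F|\le D$. Fix $p,q\in\Delta$. We shall change $p$ into $q$ without changing any basic function which occurs in $\Phi$.

Delete the edges of $F$ from the graph, and call a component of what remains \emph{small} if it has at most $|V|/2$ vertices. Every edge leaving a component belongs to $F$, and an edge leaves at most two components. So the small components have at most $2D/\eta<k$ vertices in total. Hence there is exactly one component $V'$ which is not small, and $|V\setminus V'|\le2D/\eta$.

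Enlarge $A$ to a set $A'$ by adding the two indices which occur in each $\mu_{\lambda v}$ with $v\notin V'$. Then
$$
|A'|\le D+4lD/\eta<k=\dim\cP.
$$
The forms $\ell_a$, $a\in A'$, have real algebraic coefficients, so they vanish on some non-zero $\varphi\in\cP$ with real algebraic coefficients. As $\tau$ is transcendental, $\varphi(\tau)\ne0$. Rescale $\varphi$ so that $\varphi(\tau)=1$, and put
$$
u_0'=u_0,\qquad u_i'=u_i+\eps(q_i-p_i)\varphi\quad(1\le i\le m).
$$
Then $u_i'(\tau)=\eps q_i$ for $i\ge1$, and $\ell_a(u_i')=\ell_a(u_i)$ for all $i$ and all $a\in A'$.

Let $\mu'_\lambda$ be the vector $\mu_\lambda$ computed from $u'$. The difference $\mu'_\lambda-\mu_\lambda$ is divisible by $\eps$ and is supported on $V'$. Its coordinates sum to $\eps^2(Q_\lambda(1,q)-Q_\lambda(1,p))=0$. Since $V'$ is connected by edges outside $F$, there is a vector $s_\lambda$, supported on those edges and depending linearly on $\mu'_\lambda-\mu_\lambda$, with $\partial s_\lambda=\mu'_\lambda-\mu_\lambda$. It is divisible by $\eps$. Put $r'_\lambda=r_\lambda+s_\lambda$. Then $\partial r'_\lambda=\mu'_\lambda$, and $r'_\lambda$ agrees with $r_\lambda$ on $F$.

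Comparing with (\ref{eq:Z}), we see that $(\eps,u',r')=Z_q(b',\eps)$, where $b'$ is given by
$$
w_i'=w_i+\eps(q_i-p_i)\frac{\varphi-1}{T-\tau},\qquad c'_\lambda=c_\lambda+s_\lambda-S(\mu'_\lambda-\mu_\lambda).
$$
Thus $b'\equiv b$ modulo $\eps\R[b,\eps]$, and by construction
$$
\Phi(Z_p(b,\eps))=\Phi(Z_q(b',\eps)).
$$
If the polynomial $\Phi(Z_q(b,\eps))\in\R[b,\eps]$ is zero, then so is $\Phi(Z_p(b,\eps))$. Otherwise it is congruent to $\eps^j\Psi(b)$ modulo $\eps^{j+1}$, for some $j$ and some non-zero $\Psi\in\R[b]$. Substituting $b'$ for $b$ does not affect this congruence. So $\Phi(Z_p)$ and $\Phi(Z_q)$ both have initial term $\eps^j\init\Psi(b)$. $\Box$

\section{Proof of the main theorem}\label{sec:proof}

\begin{prop}\label{prop:affine}
For every $N\ge3$ there is a set $U_3$, defined by $O(N\log N)$ strict inequalities of degree at most $2$ in $O(N\log N)$ variables, together with a rational homotopy equivalence $\rho_3:U_3\to W$ and an $N$-uniform family of curvettes $a_p\in U_3$, $p\in\Delta$, such that $\rho_3(a_p)=p$.
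\end{prop}

\noi Proof: Let $k$ be the least power of $2$ with $c_0k\ge48N$. We modify $U_0$ three times.
\smallskip

1. The set $U_0$ is defined by a program $G$ of length $O(k\log k)$. This program computes first the $\ell_a(u_i)$, by Lemma \ref{lem:fft}(a), then the $\mu_{\lambda v}$, and then the inequalities (\ref{eq:U0}), adding one term at a time. As the graph is $3$-regular, each polynomial of the program is a polynomial in at most six basic functions: $\eps$, two of the $\ell_a(u_i)$ and three of the $r_{\lambda e}$. By Proposition \ref{prop:local}, the family $(G(Z_p))$ is locally $8N$-uniform.

Lemma \ref{lem:prog} now gives a bounded set $U_1\subset\R^M$, with $M=O(k\log k)$, a homotopy equivalence $U_1\to U_0$, and a locally $8N$-uniform family in $U_1$ lying over $(Z_p)$.
\smallskip

2. Let
$$
U_2=\{(x,y)\in\R^M\times(0,1)^M\mid(x_1/y_1,\dots,x_M/y_M)\in U_1\}.
$$
This set is bounded and homeomorphic to $U_1\times(0,1)^M$. By Lemma \ref{lem:den}, it contains an $8N$-uniform family lying over the previous one. Each inequality of $U_1$ has degree at most $2$ and involves at most $4$ variables. Multiply it by the squares of the corresponding $y_i$. We see that $U_2$ is defined by $O(M)$ strict inequalities, each of degree at most $8$ in at most $8$ variables.
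\smallskip

3. Compute the monomials of these inequalities one factor at a time, and then their sums. This gives a program of length $O(M)$ which defines $U_2$ and all of whose polynomials have degree at most $8$. Let $U_3$ be the set provided by Lemma \ref{lem:prog}, and let $(a_p)$ be the family obtained from that of step 2 by part (c) of the lemma. A polynomial of degree at most $N$ in the members of the program has degree at most $8N$ in $(x,y)$. Hence $(a_p)$ is $N$-uniform.
\smallskip

Let $\rho_3$ be the composite $U_3\to U_2\to U_1\to U_0\to W$. It is a homotopy equivalence, it is rational with denominators which do not vanish on $U_3$, and $\rho_3(a_p)=\rho_0(Z_p)=p$. $\Box$
\medskip

\noi\textbf{Proof of Theorem \ref{th:main}.} Take $U_3$ and $(a_p)$ as above. If $C$ is large enough, $U_3$ lives in at most $n-1$ variables. Multiplying $U_3$ by a Euclidean space and appending new variables to the $a_p$, we may assume that $U_3\subset\R^{n-1}$. Let
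$$
U=\{(x,x_n)\in\R^{n-1}\times\R\mid x_n>0,\ x/x_n\in U_3\},\qquad\rho(x,x_n)=\rho_3(x/x_n).
$$
Then $U$ is defined by the positivity of $x_n$ and of finitely many quadratic forms, and it is homeomorphic to $U_3\times(0,\infty)$. Let $\alpha_p$ be the points of Lemma \ref{lem:cone}. By part (b) of that lemma, $\alpha_p\in U$ and $\rho(\alpha_p)$ is infinitely close to $p$. Together with Lemma \ref{lem:W}, this proves (1). Part (a) of Lemma \ref{lem:cone} is (2). $\Box$
\medskip

\noi\textbf{Proof of Corollary \ref{cor:main}.} Apply Theorem \ref{th:main} to a polyhedron consisting of two points. We may assume $C\ge1$ and take $N=\lfloor n/(C\log n)\rfloor$. With $c=1/(2C)$, we have $cn/\log n<N$ for large $n$. The set $U$ has two components, each containing one of the two resulting points $\alpha,\beta$. By (2), every polynomial outside $\m^N$ has the same strict sign at $\alpha$ and $\beta$. This proves (b).

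Let $\Omega$ be the component containing $\alpha$. Put $f=\min_ig_i$ on $\Omega$ and $f=0$ elsewhere. Since $\min_ig_i$ vanishes on the boundary of $\Omega$, the function $f$ is piecewise quadratic. Choose $i$ with $f(\alpha)=g_i(\alpha)$. Let $2j+\ord h<N$ and put $P=hg_i^j$, so that $P\notin\m^N$. The negative of a sup-inf definable function is sup-inf definable, so we may assume that $P$ is positive at $\alpha$ and $\beta$.

Suppose that $hf^j=\sup_a\inf_bh_{ab}$. By the transfer principle this identity holds at $\alpha$ and at $\beta$, where its left side equals $P(\alpha)$ and $0$ respectively. Choose $a$ with $\inf_bh_{ab}(\alpha)=P(\alpha)$, and then $b$ with $h_{ab}(\beta)\le0$. Both $h_{ab}$ and $h_{ab}-P$ are non-negative at $\alpha$ and non-positive at $\beta$. Hence $P\in\langle\alpha,\beta\rangle\subset\m^N$, a contradiction. $\Box$

\section{The case of a single polynomial}\label{sec:one}

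\noi\textbf{Proof of Theorem \ref{th:one}.} Apply Proposition \ref{prop:affine} to a polyhedron $\Delta$ consisting of two points, and write $U_3=\{g_1>0,\dots,g_s>0\}$. Add coordinates $v_1,\dots,v_s,w_1,\dots,w_s,\zeta$, and put
$$
\gamma=\zeta^2-\sum_{j=1}^s\big(v_jg_j(x)-w_j^2-\zeta\big)^2.
$$
Take new variables $y_1,\dots,y_s$ and then one more new variable $t$. Extend $a_p$ to a curvette $a'_p$ by
$$
w_j=g_j(a_p)y_j,\qquad\zeta=t\prod_ig_i(a_p),\qquad v_j=g_j(a_p)y_j^2+t\prod_{i\ne j}g_i(a_p).
$$
At $a'_p$ we have $w_j^2=v_jg_j-\zeta$, and therefore $\gamma=\zeta^2>0$.
\smallskip

\noi\textbf{Claim.} The family $(a'_p)$ is $N$-uniform.
\smallskip

Let $\deg h\le N$. Replace $w_j^2$ by $v_jg_j(x)-\zeta$ in $h$ as long as possible. This does not change $h(a'_p)$ and does not increase the degree in $(x,w)$. We arrive at a sum
$$
\sum_{\kappa,\sigma,d}c_{\kappa\sigma d}(x)\,v^\kappa w^\sigma\zeta^d,\qquad\sigma\in\{0,1\}^s,\quad\deg c_{\kappa\sigma d}\le N.
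$$
The $c_{\kappa\sigma d}$ and the $g_j$ are uniform on $(a_p)$, and $\init v_j=y_j^2\init g_j(a_p)$. So the initial term of each summand at $a_p'$ is independent of $p$. If it is not zero, its part in the new variables is $y^{2\kappa+\sigma}t^d$. These monomials are pairwise distinct, so no cancellation of initial terms occurs, and the Claim follows.
\smallskip

The number of variables is still $O(N\log N)$. Adding unused coordinates as before, we may assume that it is $n-1$. Let $g\in B$ be the homogenization of $\gamma$ to degree $6$ by the variable $x_n$. Let $\alpha,\beta$ be the points which Lemma \ref{lem:cone} associates to $(a'_p)$. Then $\langle\alpha,\beta\rangle\subset\m^N$, and $g$ is positive at both points.

Let $\Omega$ be the component of $\{g>0\}$ containing $\alpha$. On $\{x_n=0\}$ the form $-g$ is a sum of squares, so $x_n>0$ on $\Omega$, and we may dehomogenize. Where $\gamma>0$ we have $\zeta\ne0$, so $\zeta>0$ on $\Omega$. It follows that $|v_jg_j-w_j^2-\zeta|<\zeta$, whence $v_jg_j>0$ on $\Omega$. Thus no $g_j$ vanishes on $\Omega$, and all of them are positive there because they are positive at $\alpha$. So $\Omega$ maps continuously to $U_3$, and then by $\rho_3$ into one component of $W$. The images of $\alpha$ and $\beta$ lie in different components of $W$. Hence $\beta\notin\Omega$. $\Box$

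\begin{rek}
The function equal to $g^{r+1}$ on $\Omega$ and to $0$ elsewhere has two pieces and is of class $C^r$. If $6(r+1)<N$, the proof of Corollary \ref{cor:main}(a), with $P=g^{r+1}$, shows that it is not sup-inf definable.
\end{rek}

\end{document}
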